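\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem*{claim}{Claim}
\newcommand{\sm}{\setminus}
\newcommand{\case}[2]{\medskip\noindent\underline{\bf #1:} {\sl #2}\par\noindent}

\title{Every connected claw-free graph with independence number at least four
satisfies $\chi\le\chi_f+O(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the chromatic number of a connected claw-free graph with
independence number at least four exceeds its fractional chromatic number by at
most an absolute constant. This fails for independence number three. The
best previous result of this kind, due to King and Reed, covers quasi-line graphs
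and has error $3\sqrt{\chi_f}$. The proof uses a closure that turns the graph
into a line graph of a multigraph without increasing $\lceil\chi_f\rceil$,
together with a rounding theorem for claw-free graphs covered by three cliques,
one of them simplicial.
\end{abstract}

\section{Terminology and notation}

Graphs are finite and simple. A {\em multigraph} may have parallel edges but no
loops, and $L(H)$ is the line graph of $H$. We write $\alpha$, $\omega$, $\chi$
and $\Delta$ for the independence number, clique number, chromatic number and
maximum degree. Cliques may be empty, and a {\em triad} is an independent set of
size three. A graph is {\em claw-free} if no vertex is adjacent to all vertices
of a triad, and {\em quasi-line} if every neighborhood is a union of two
cliques. Two disjoint vertex sets are {\em complete} ({\em anticomplete}) to each
other if all (none) of the possible edges between them are present. A clique $A$
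is {\em simplicial in $J$} if $N_J(a)\sm A$ is a clique for every $a\in A$.

A {\em fractional $k$-coloring} assigns nonnegative weights of total $k$ to the
independent sets, including the empty one, so that the sets containing any given
vertex have total weight exactly $1$. The least possible $k$ is $\chi_f$. A
fractional $k$-coloring restricts to every subgraph.

Disjoint cliques $U,W$ form a {\em homogeneous pair} if every other vertex is
complete or anticomplete to $U$, and complete or anticomplete to $W$. The pair is
{\em reduced} if the edges between $U$ and $W$ are precisely all the pairs
between some $U'\subset U$ and some $W'\subset W$.

A {\em pattern} of a graph is a partition of its vertices into cliques, called
{\em bags}, in which any two bags are complete or anticomplete to each other,
apart from some disjoint {\em fuzzy pairs} of bags. Fuzzy pairs are homogeneous.
A pattern $X_1,\dots,X_n$ is {\em linear} if $X_i$ is complete to $X_h\cup X_j$
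whenever $h<i<j$ and there is an edge between $X_h$ and $X_j$.

A {\em circular interval graph} is given by points and closed arcs on a circle,
two points being adjacent if some arc contains both. In a {\em fuzzy circular
interval graph} the points are the bags of a pattern. Two bags are complete to
each other if some arc contains both and anticomplete otherwise, except that the
two ends of an arc may form a fuzzy pair if no other arc contains both.

\section{Introduction and main result}

Coloring line graphs is NP-hard, but their chromatic number is nearly determined
by $\chi_f$, which can be computed in polynomial time. The next theorem lists the
known results of this type for subclasses of claw-free graphs. Part $(ii)$ is the
Goldberg--Seymour conjecture, whose asymptotic form was proved earlier by
Kahn~\cite{K96}.

\begin{known}\label{A}\
\begin{itemize}
\item[$(i)$] {\rm\cite{NK00}} Every circular interval graph satisfies
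$\chi=\lceil\chi_f\rceil$.
\item[$(ii)$] {\rm\cite{CJZ}} Every multigraph $H$ satisfies
$\chi(L(H))\le\max\{\Delta(H)+1,\lceil\chi_f(L(H))\rceil\}$.
\item[$(iii)$] {\rm\cite{KR13}} Every quasi-line graph satisfies
$\chi\le\chi_f+3\sqrt{\chi_f}$.
\end{itemize}
\end{known}

The work of King and Reed~\cite{KR13} leaves open how far this extends among
claw-free graphs. It does not extend to all of them: the join of $m$ five-cycles
has $\alpha=2$, $\chi=3m$ and $\chi_f=5m/2$. For connected claw-free graphs with
$\alpha\ge3$ one has $\chi\le2\omega$~\cite{CS10}, and all claw-free graphs
satisfy $\chi\le\lceil(\Delta+1+\omega)/2\rceil$~\cite{KR15}. Both bounds can be
far from $\chi_f$.

We show that the gap is bounded as soon as $\alpha\ge4$.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that every connected claw-free graph $G$
with $\alpha(G)\ge4$ satisfies $\chi(G)\le\chi_f(G)+c$.
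\end{theorem}

The proof is given in Section~\ref{sec-proof}. The following example shows that
$4$ cannot be replaced by $3$.

Let $m$ be even, and read superscripts modulo $3$. For $i=1,\dots,m$, let the
$i$-th {\em term} be a triangle $x_i^1x_i^2x_i^3$ with a pendant edge
$x_i^sy_i^s$ at each vertex. Join all vertices from different terms, except that
$\{x_i^s,y_i^s\}$ is anticomplete to $\{x_j^{s+1},y_j^{s+1}\}$ for $i<j$. Every
triad lies within one term, and each vertex of another term misses one of its
vertices. So the graph is connected and claw-free, with $\alpha=3$. No term has
two disjoint triads, whence $6m\le2\chi+m$ and $\chi\ge5m/2$. On the other hand,
weight $1/2$ on all sets $\{x_i^s,y_i^{s+1},y_i^{s+2}\}$ and
$\{x_{2i-1}^s,x_{2i}^{s+1}\}$ gives $\chi_f\le9m/4$.

\medskip

Our approach resembles the work of Kabela, Ryj\'a\v{c}ek, Skyvov\'a and
Vr\'ana~\cite{KRSV1,KRSV2} on Hamilton-connectedness. The closure of
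Ryj\'a\v{c}ek~\cite{R97} leads out of the class of graphs they study. They
therefore complete only those sets for which the graph stays in the class and
remains a counterexample, and they show that this still produces a line graph of
a multigraph. Our class is that of fractionally $k$-colorable graphs, and the
admissible completions are dictated by a fixed fractional coloring. The
operations themselves differ from those in~\cite{KRSV1}. They refine the
replacement of a strip by a triangle of multiple edges in~\cite{KR13}, which also
uses the overlap parameter defined below. The main work lies in undoing the
closure on the parts of $G$ that are not quasi-line.

Section~\ref{sec-prelim} collects the structural facts we need, and
Section~\ref{sec-closure} defines the closure. Section~\ref{sec-proof} proves the
rounding lemmas and Theorem~\ref{main}. Section~\ref{sec-concl} discusses
consequences and what remains open.

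\section{Preliminaries}\label{sec-prelim}

We use K\"onig's theorems on bipartite graphs, the integrality of network flows
and the total unimodularity of interval matrices. We also use the fact that some
maximum fractional matching consists of disjoint edges of weight $1$ and odd
cycles of weight $1/2$. All of these can be found in~\cite{S03}.

\subsection{The structure of claw-free graphs}

A {\em stripe} $(J,A,B)$ is a claw-free graph $J$ with disjoint simplicial
cliques $A\ne\emptyset$ and $B$. Its {\em ends} are $A$ and, if nonempty, $B$. A
{\em spot} is a single vertex, regarded as having two ends, both equal to that
vertex. A {\em composition} is obtained from disjoint stripes and spots by
partitioning all their ends into groups and making the union of each group a
clique, called a {\em hub}. The two ends of a stripe or spot must go to different
groups.

\begin{known}[{Chudnovsky and Seymour \cite[7.2]{CS08}}]\label{B}
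Let $G$ be a connected claw-free graph with $\alpha(G)\ge4$. Then $G$ is a fuzzy
circular interval graph, or a composition of spots and of stripes $(J,A,B)$ each
satisfying one of the following:
\begin{itemize}
\item[$(i)$] $J$ has a linear pattern in which $A$ is a union of initial bags and
$B$ is a union of final bags;
\item[$(ii)$] $B=\emptyset$ and $J$ is a fuzzy circular interval graph;
\item[$(iii)$] $J$ has a pattern with at most $20$ bags in which $A$ and $B$ are
unions of bags;
\item[$(iv)$] $V(J)\sm A$ is partitioned into two cliques $P,Q$, where $Q=B$ if
$B\ne\emptyset$;
\item[$(v)$] $B=\emptyset$ and $J$ is partitioned into induced subgraphs
$J_1,J_2$, where $J_1$ is partitioned into three cliques, one of them simplicial
in $J_1$, and $J_2$ has a pattern with at most four bags, each complete or
anticomplete to each of these three cliques.
\end{itemize}
\end{known}

This formulation keeps only those features of the fifteen classes $\mathcal Z_i$
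of~\cite{CS08} that we use, and omits the vertices that mark the ends. Item $(i)$
covers $\mathcal Z_1$, item $(ii)$ covers $\mathcal Z_6$, and item $(v)$ covers
$\mathcal Z_8$. Item $(iii)$ covers the finite classes
$\mathcal Z_4,\mathcal Z_5,\mathcal Z_7,\mathcal Z_{10},\mathcal Z_{12},\mathcal Z_{15}$,
and item $(iv)$ covers
$\mathcal Z_2,\mathcal Z_3,\mathcal Z_9,\mathcal Z_{11},\mathcal Z_{13},\mathcal Z_{14}$.
The remaining outcomes in~\cite{CS08} have $\alpha\le3$.

\subsection{Homogeneous pairs}

The following reduction is from~\cite{CO07,KR15}. We prove it in the form we
need.

\begin{lemma}\label{pair}
Let $(U,W)$ be a homogeneous pair in a claw-free graph $J$, and let $\Omega$ be a
largest clique in $U\cup W$. Let $J'$ arise by deleting the edges between $U$ and
$W$ that are not inside $\Omega$. Then $J'$ is claw-free and $(U,W)$ is reduced
in $J'$. Every partial coloring of $J'$ can be changed on $U\cup W$ into a
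partial coloring of $J$ with the same set of colors on $U$ and the same set of
colors on $W$.
\end{lemma}

\begin{proof}
A new claw has two leaves $u\in U$, $w\in W$ joined by a deleted edge. Its third
leaf lies outside $U\cup W$, and by homogeneity so does its center. Since an edge
was deleted, $J$ has a nonadjacent pair in $U\times W$. Putting this pair in
place of $u,w$ gives a claw in $J$, a contradiction.

In a partial coloring of $J'$, the number $s$ of colors seen on both $U$ and $W$
is at most $|U|+|W|-|\Omega|$. By K\"onig's theorem, $J$ has $s$ disjoint
nonadjacent pairs in $U\times W$. Give them the common colors, and give the other
colors of $U$ and of $W$ to distinct remaining vertices of $U$ and $W$,
respectively.
\end{proof}

We say that $J'$ is obtained by {\em reducing} the pair. If the pair was not
reduced, at least one edge is deleted.

Suppose that we reduce all fuzzy pairs of a linear or circular pattern, and place
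the vertices of $\Omega$ in the two bags of each pair so that they face each
other. A linear pattern then yields a vertex ordering in which the two ends of
any edge bound an interval that is a clique. A fuzzy circular interval graph
yields a circular interval graph. Hence Theorem~\ref{A}$(i)$ also holds for fuzzy
circular interval graphs.

\section{The closure}\label{sec-closure}

Let $G$ be a composition, let $k\ge\chi_f(G)$ be an integer, and fix a fractional
$k$-coloring $w$ of $G$. The {\em overlap} $\theta$ of a two-ended stripe
$(J,A,B)$ is the total weight of the independent sets that meet both $A$ and $B$.
The overlap of an ordinary coloring is the number of colors seen on both $A$ and
$B$.

The most direct way to simplify a stripe is to make $A\cup B$ a clique and
discard the rest of $J$. This is compatible with $w$ only if $\theta=0$. In
general we first identify $\lfloor\theta\rfloor$ vertices of $A$ with vertices of
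$B$. If $\theta$ is not an integer, we also exempt one vertex of $A$ from the
completion.

It is convenient to describe the result through its preimage $H$. Start with one
vertex for each hub, and do the following.
\begin{itemize}
\item For each spot, join its two hubs by an edge.
\item For each stripe with $B=\emptyset$, attach $|A|$ pendant edges to its hub.
\item For each stripe with $A$ in a hub $u$ and $B$ in a hub $v$, set
$t=\lfloor\theta\rfloor$ and take a new vertex $z$. Add $t$ edges $uv$, $|A|-t$
edges $uz$ and $|B|-t$ edges $zv$. If $\theta>t$, replace one edge $uz$ by a
pendant edge at $u$. This is possible because $|A|\ge\theta$.
\end{itemize}
We call $\bar G=L(H)$ the {\em $w$-closure} of $G$.

\begin{lemma}\label{closure}
The graph $\bar G$ has a fractional $k$-coloring. In every proper edge-coloring
of $H$, the edges replacing a two-ended stripe show $|A|$ colors at $u$ and $|B|$
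colors at $v$. These two sets have $\lfloor\theta\rfloor$ or
$\lceil\theta\rceil$ colors in common.
\end{lemma}

\begin{proof}
View $w$ as an assignment of a subset of $[0,k)$ of measure $1$ to each vertex,
with adjacent vertices receiving disjoint sets. The edges replacing spots and
one-ended stripes inherit the sets of the corresponding vertices.

For a two-ended stripe, let $S_A$ and $S_B$ be the unions of the sets on $A$ and
on $B$, so that $S_A\cap S_B$ has measure $\theta$. Give the edges $uv$ disjoint
unit subsets of $S_A\cap S_B$, and divide the rest of $S_B$ among the edges $zv$.
If there is a pendant edge, it receives the part of $S_A\cap S_B$ not used on
$uv$, filled up to measure $1$ from $S_A\sm S_B$. Divide the rest of $S_A\sm S_B$
among the edges $uz$. The sets at $z$ are disjoint. At $u$ and $v$ we use only
$S_A$ and $S_B$, respectively, so the sets at each hub are disjoint as well.

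For the second statement, the $t$ colors of the edges $uv$ are common. The color
of an edge $uz$ appears neither on $uv$ nor on $zv$. Only the pendant edge, if
present, can supply one more common color.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

To undo the closure, we must color each stripe with a prescribed overlap. For
this we round fractional colorings while keeping track of which cliques the color
classes meet.

A {\em frame} is a graph together with a partition of its vertices into cliques,
called {\em parts}. The {\em type} of an independent set is the set of parts that
it meets. For a fractional coloring $w$, let $w_\tau$ be the total weight of the
sets of type $\tau$. A frame is {\em $d$-roundable} $(d\ge1)$ if for every $w$
there is a family of pairwise disjoint independent sets containing at least
$w_\tau-d$ sets of each nonempty type $\tau$.

All frames below have at most $40$ parts. We say {\em roundable} when $d$ can be
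taken to be an absolute constant, and $O(1)$ denotes a quantity bounded by an
absolute constant.

Keep exactly $\max\{0,\lceil w_\tau-d\rceil\}\le w_\tau$ sets of each type. The
number of vertices is $\sum_\tau|\tau|w_\tau$, so only $O(1)$ vertices remain
uncovered. Giving each of them a new color, we obtain the following.
\begin{equation}\label{color}
\parbox{0.84\textwidth}{\sl A roundable frame with a fractional $k$-coloring $w$
has a coloring with at most $k+O(1)$ colors and at least $w_\tau-O(1)$ classes of
each nonempty type $\tau$.}
\end{equation}

\begin{lemma}\label{glue}\
\begin{itemize}
\item[$(i)$] Every frame with at most two parts is $1$-roundable.
\item[$(ii)$] Let the parts of a frame be split into two $d$-roundable frames,
each part of the first being complete or anticomplete to each part of the second.
Then the whole frame is $(d+1)$-roundable.
\item[$(iii)$] Merging parts whose union is a clique preserves roundability.
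\item[$(iv)$] Let $U,W$ be a homogeneous pair contained in two different parts of
a claw-free frame. If the frame obtained by reducing this pair is $d$-roundable,
then so is the original one.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The sets of size two form a fractional matching in the bipartite
complement. So we can choose disjoint independent pairs whose number is the
integer part of its value. Take all other vertices as singletons.

$(ii)$ Restrict $w$ to the two frames and round it in each. For a nonempty type
$\sigma$ of the first frame we get at least $\sum_\tau w_{\sigma\cup\tau}-d$
sets, where $\tau$ ranges over all types of the second frame. We can therefore
reserve at least $w_{\sigma\cup\tau}-d-1$ of them for each $\tau$. Do the same in
the second frame. If $w_{\sigma\cup\tau}>0$, the parts in $\sigma$ are
anticomplete to those in $\tau$, so the reserved sets can be united in pairs.

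Part $(iii)$ holds because the number of types is bounded, and $(iv)$ follows
from Lemma~\ref{pair}.
\end{proof}

We refer to an application of $(ii)$ and $(iii)$ as {\em gluing}. In particular,
a pattern with boundedly many bags is a roundable frame.

From now on we consider frames with three parts $A,P,Q$, in this cyclic order. A
{\em cross edge} joins two different parts. A {\em cross component} is a
component of the spanning subgraph formed by the cross edges. The frame is
{\em circular} if each part can be linearly ordered with the following property:
whenever $u$ is adjacent to a vertex $v$ of the next part, the vertices from $u$
to $v$ in the resulting cyclic order form a clique.

\begin{lemma}\label{basic}
A frame with parts $A,P,Q$ is roundable in each of the following cases:
\begin{itemize}
\item[$(i)$] every cross component is a clique;
\item[$(ii)$] the frame is circular;
\item[$(iii)$] $A$ is simplicial and there is no triad.
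\end{itemize}
\end{lemma}

\begin{proof}
Let $x_{v\tau}$ be the weight of the sets of type $\tau$ that contain $v$. Then
$\sum_\tau x_{v\tau}=1$. The sum of $x_{v\tau}$ over a clique is at most
$w_\tau$, and it equals $w_\tau$ when the clique is a part belonging to $\tau$.

\medskip
$(i)$ We assign each vertex to one type by the method of Beck and
Fiala~\cite{BF81}. For each $\tau$, consider the sums of $x_{v\tau}$ over the
parts and over the cross components. Every variable occurs in two of these sums.
As long as there are $f>0$ nonintegral variables, hold fixed the equations
$\sum_\tau x_{v\tau}=1$ and those sums that contain at least five nonintegral
variables. This imposes at most $f/2+2f/5<f$ conditions on the nonintegral
variables, so we can move them until one more reaches $0$ or $1$. In the end
every sum has changed by less than $4$.

The graph is the line graph of a bipartite multigraph, with the parts on one side
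and the cross components on the other. The edges assigned to $\tau$ have maximum
degree at most $m=\lfloor w_\tau\rfloor+4$, so they can be colored with $m$
colors. Each part in $\tau$ has degree at least $m-8$. Thus at least $m-24$ of
the color classes have type $\tau$.

\medskip
$(ii)$ By splitting triads of total weight less than $1$ into singletons, we may
assume that the weight $t$ of all triads is an integer.

We need the following fact. Suppose that each element of a sequence is divided
fractionally among $r$ types. Then each element can be assigned to a single type
so that, on every prefix, the count of the first type is the integer part of its
fractional amount, and the count of every type is within $r-1$ of its fractional
amount.

To see this, let $\xi(i)$ be the amount of the first type in the first $i$
elements. Assign element $i$ to the first type exactly when
$\lfloor \xi(i)\rfloor>\lfloor \xi(i-1)\rfloor$. Then $\lceil i-\xi(i)\rceil$ of
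the first $i$ elements remain. Lay the amounts of the other types along the real
line in their original order, padding at the end to an integer length. Divide the
$j$-th remaining element as the interval $[j-1,j]$ is divided. This changes each
prefix amount by less than $1$, and induction on $r$ applies.

Use this fact in each part, with $r=4$ and with the triad type first. Each part
has exactly $t$ vertices assigned to the triad type, and their $i$-th vertices
form a triad. Indeed, if two of them were adjacent, the clique between them would
contain $t+1$ vertices assigned to this type. But this clique has fractional
amount at most $t$, and taking integer parts on prefixes increases that amount by
less than $1$.

Now let $\tau=\{X,Y\}$, where $Y$ follows $X$. Suppose that, among the vertices
assigned to $\tau$, the $i$-th in $X$ is adjacent to the $j$-th in $Y$. The
clique between them contains at least $w_\tau-2+j-i$ and at most $w_\tau+9$ such
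vertices, so $j-i\le11$. Pairing the $i$-th vertex in $X$ with the $(i+12)$-th in
$Y$ gives at least $w_\tau-15$ independent pairs. The singleton types lose at
most $3$.

\medskip
$(iii)$ For each part $X$, add to the complement graph $\lceil w_{\{X\}}\rceil$
dummy vertices, each adjacent precisely to $X$. Then $w$ gives a fractional
matching with total deficiency less than $3$. Take a maximum fractional matching
consisting of edges and of as few odd cycles as possible. It misses at most two
vertices. No edge joins two of its odd cycles, since otherwise they could be
replaced by a perfect matching of their union.

It follows that, for each $X$, at most one of the cycles contains a dummy vertex
of $X$. An odd cycle without dummy vertices contains a vertex of $A$ and an edge
between $P$ and $Q$. If there were two such cycles, then in the original graph a
vertex of $A$ would have two nonadjacent neighbors outside $A$. So there are at
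most four odd cycles, and some matching misses at most six vertices.

The vertices matched to dummy vertices provide the singletons. For each part $X$,
the number of its vertices matched to other parts differs by $O(1)$ from the
corresponding weight. These three numbers determine the numbers of pairs of the
three types, which therefore also differ from their weights by $O(1)$.
\end{proof}

The next lemma is the main step. The structures that occur in its proof also
appear in the classification in~\cite{CS08}, but we derive them directly.

\begin{lemma}\label{three}
Every claw-free frame $J$ with parts $A,P,Q$ in which $A$ is simplicial is
roundable.
\end{lemma}

\begin{proof}
Let $F$ be the bipartite graph of the {\em nonadjacent} pairs between $P$ and
$Q$, and write $F(v)$ for the neighborhood of $v$ in $F$. For $a\in A$, the set
$K_a=N_J(a)\sm A$ is independent in $F$. An edge of $F$ is {\em free for $a$} if
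it is disjoint from $K_a$, and $a$ is {\em active} if it has a free edge. Since
no vertex of $K_a$ is the center of a claw,
\begin{equation}\label{star}
\mbox{\sl if $pq$ is free for $a$, with $p\in P$, then }
K_a\cap P\subset F(q)\mbox{ \sl and }K_a\cap Q\subset F(p).
\end{equation}

We make three preliminary simplifications.

First, by gluing we may assume that all sets $K_a$ are nonempty. If no vertex is
active, then there is no triad and Lemma~\ref{basic}$(iii)$ applies. Otherwise,
(\ref{star}) shows that $F$ has exactly one nontrivial component, and that this
component contains $K_a$ for every active $a$. Let $P',Q'$ be its sides, and let
$A'$ be the set of active vertices.

Second, we pass to the frame $J'$ with parts $A',P',Q'$. For an inactive $a$, the
set $K_a$ contains exactly one end of every edge of $F$. Hence
$K_a\cap(P'\cup Q')$ equals $P'$ or $Q'$, and we split $A\sm A'$ into $R_1,R_2$
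accordingly. Set $R_3=P\sm P'$, $R_4=Q\sm Q'$ and $R=\bigcup R_i$. Each $R_i$ is
complete to two parts of $J'$ and anticomplete to the third, and all triads lie
in $J'$.

Given $w$, its pairs inside $R$ form a fractional matching between $R_1\cup R_2$
and $R_3\cup R_4$. By the integrality of flows, some matching covers each $R_i$
to within $1$ of the fractional amount. Its pairs have type $\{A,P\}$ or
$\{A,Q\}$ according as they meet $R_3$ or $R_4$, so their numbers are correct to
within $1$. Every other set in $w$ that meets $R$ consists of one vertex of $R$
and at most one vertex of $J'$. We obtain these sets by combining the unmatched
vertices of $R$ with the singletons from a rounding of $J'$, as in
Lemma~\ref{glue}$(ii)$. So it suffices to treat $J'$. Thus we assume that
\begin{equation}\label{active}
\mbox{\sl every vertex of $A$ is active and $F$ has no isolated vertex.}
\end{equation}
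From now on, empty sets $K_a$ are allowed again.

Third, by Lemma~\ref{glue}$(iv)$ we may assume that every homogeneous pair
contained in two different parts is reduced. Reducing such a pair preserves
(\ref{active}) and does not change the rounding constant. It also keeps $A$
simplicial: if $a\in A$ has neighbors in both members of a pair in $P\cup Q$,
then these members are complete to each other and no edge is deleted.

\case{Case 1}{no set $K_a$ meets both $P$ and $Q$.}
We show that the frame is circular. By (\ref{star}),
\begin{equation}\label{dom}
\mbox{\sl if }p\in K_a\cap P\mbox{ \sl and }p'\in P\sm K_a,\mbox{ \sl then }
F(p)\supset F(p').
\end{equation}
The same holds for $Q$.

We first prove that the sets $F(p)$, $p\in P$, form a chain. For $U\subset P$ and
$W\subset Q$, call $p,p'\in U$ {\em linked} if $F(p)\cap W$ and $F(p')\cap W$ are
incomparable, and define links in $W$ symmetrically. If the sets $F(p)$ do not
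form a chain, there are $U,W$ of size at least two, each connected by links.
Choose such a pair to be maximal.

Suppose that $p''\in P\sm U$ is $F$-adjacent to some but not all vertices of $W$.
Then there are linked $q,q'\in W$ with $q\in F(p'')$ and $q'\notin F(p'')$. Some
$p\in U$ has $q'\in F(p)$ and $q\notin F(p)$, so $p''$ can be added to $U$, a
contradiction. The same argument applies to $Q\sm W$. By (\ref{dom}), no $K_a$
separates two linked vertices. So $(U,W)$ is a homogeneous pair. It contains
linked vertices and hence is not reduced, a contradiction. Thus the sets $F(p)$
form a chain, and so do the sets $F(q)$, $q\in Q$.

Next we prove that the sets $K_a\subset P$ form a chain. Otherwise there are
$a,a'$ and $p,p'\in P$ with $p\in K_a\sm K_{a'}$ and $p'\in K_{a'}\sm K_a$. By
(\ref{dom}), $F(p)=F(p')$. Let $W$ consist of all vertices of $P$ with this
$F$-neighborhood, and let $U$ consist of the vertices of $A$ adjacent to some but
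not all vertices of $W$. By (\ref{dom}), $U$ is complete to every vertex of $P$
with a larger $F$-neighborhood, and anticomplete to every vertex of $P$ with a
smaller one. Therefore $(U,W)$ is a homogeneous pair that is not reduced, a
contradiction. By symmetry, the sets $K_a\subset Q$ also form a chain.

Order $P$ by decreasing $F$-neighborhoods, breaking ties by decreasing
neighborhoods in $A$. Order $Q$ by increasing $F$-neighborhoods, breaking ties by
increasing neighborhoods in $A$. Every $K_a$ is then an initial segment of $P$ or
a final segment of $Q$. In $A$, list first the vertices with
$\emptyset\ne K_a\subset Q$ by decreasing $K_a$, and then the others by
increasing $K_a$. These orders make the frame circular, and
Lemma~\ref{basic}$(ii)$ applies.

\case{Case 2}{some set $K=K_{a_0}$ meets both $P$ and $Q$.}
Set $L_2=K\cap P$ and $L_5=K\cap Q$. Let $L_3\subset Q$ and $L_4\subset P$ be the
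sets of ends of the edges free for $a_0$. Let $L_1$ and $L_6$ be the remaining
vertices of $Q$ and of $P$, respectively. Then:
\begin{itemize}
\item $L_2,\dots,L_5$ are nonempty, and $F$ has edges only between consecutive
sets $L_i,L_{i+1}$;
\item $F$ contains all of $L_2\times L_3$ and $L_4\times L_5$, by (\ref{star});
\item every vertex of $L_1,L_3,L_4,L_6$ has an $F$-neighbor in
$L_2,L_4,L_3,L_5$, respectively.
\end{itemize}
The situation is symmetric under $P\leftrightarrow Q$,
$L_i\leftrightarrow L_{7-i}$. Let $U_P$ be the set of vertices of $P$ with no
$J$-neighbor in $Q$, and define $U_Q$ symmetrically. Note that $U_P\subset L_4$
and $U_Q\subset L_3$.

\begin{claim}
For every $a\in A$, one of the following holds, up to this symmetry:
\begin{itemize}
\item[$(a)$] $K_a=K$;
\item[$(b)$] $K_a\subset U_P$;
\item[$(c)$] $L_6=\emptyset$, $F$ contains all of $L_3\times L_4$,
$L_4\subsetneq K_a\subset L_1\cup L_2\cup L_4$, and every edge free for $a$ has
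an end in $L_3$;
\item[$(d)$] $L_1=L_6=\emptyset$, and $K_a\subset L_3\cup L_4$ meets both $L_3$
and $L_4$.
\end{itemize}
\end{claim}

\noindent\underline{Proof.}\quad
Here ``free'' means free for $a$. Suppose first that $K_a$ meets $L_1\cup L_2$.
By (\ref{star}), no edge with an end in $L_5$ is free. Hence $L_5\subset K_a$ or
$L_4\subset K_a$.

If $L_5\subset K_a$, then every free edge has its $P$-end in $L_4\cup L_6$. Since
a free edge exists, (\ref{star}) shows that $K_a$ misses $L_1$. So $K_a$ meets
$L_2$, and being independent in $F$, it misses $L_3$, $L_4$ and $L_6$. No edge of
$L_2\times L_3$ is free, so $L_2\subset K_a$ and $(a)$ holds.

If $L_4\subset K_a$, then $K_a$ misses $L_3\cup L_5$, and every free edge has its
$Q$-end in $L_3$. By (\ref{star}), $K_a$ misses $L_6$. An edge between $L_5$ and
$L_6$ would now be free, so $L_6=\emptyset$. The $P$-end of a free edge lies in
$L_2\sm K_a$, and all edges from this vertex to $L_3$ are free. By (\ref{star}),
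$F$ contains $L_3\times L_4$, and $(c)$ holds.

By symmetry, it remains to consider $K_a\subset L_3\cup L_4$. If $K_a$ meets
$L_4$, then $L_1=\emptyset$, because an edge between $L_1$ and $L_2$ would be
free and would violate (\ref{star}). Likewise, if $K_a$ meets $L_3$, then
$L_6=\emptyset$. So $(d)$ holds if $K_a$ meets both. If
$\emptyset\ne K_a\subset L_4$, then all edges of $L_2\times L_3$ are free. Thus
every vertex of $K_a$ is $F$-adjacent to all of $L_3\cup L_5=Q$, and $(b)$ holds.
The empty set satisfies $(b)$ as well.\hfill$\Box$

\medskip
Set $A_0=\{a:K_a=K\}$, $A_4=\{a:K_a\subset U_P\}$ and
$A_3=\{a:\emptyset\ne K_a\subset U_Q\}$. In the first two subcases we use the
symmetry to assume that $(c)$ occurs as stated.

\case{Subcase 2.1}{$(c)$ occurs and $L_1\ne\emptyset$.}
Here $U_Q=L_3$ and $U_P=\emptyset$, and neither $(d)$ nor the mirror image of
$(c)$ can occur. The frame with parts $A_3\cup A_4$ and $L_3$ is joined to the
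rest of $J$ by no cross edge. For every other $a\in A$, all free edges meet
$L_3$, so the rest of $J$ has no triad. We apply Lemma~\ref{basic}$(iii)$ and
glue.

\case{Subcase 2.2}{$(c)$ occurs and $L_1=\emptyset$.}
Now $U_P=L_4$ and $U_Q=L_3$, and $(d)$ cannot occur. Let $A_2$ and $A_5$ consist
of the vertices satisfying $(c)$ and its mirror image, respectively. The sets
$A_0$ and $A_i,L_i$ $(2\le i\le5)$ are the bags of a pattern with fuzzy pairs
$(A_i,L_i)$. So the frame is roundable by gluing.

\case{Subcase 2.3}{neither $(c)$ nor its mirror image occurs, and
$L_1\cup L_6\ne\emptyset$.}
Then $A=A_0\cup A_3\cup A_4$. We have a pattern consisting of the bag $A_0$ and
the five fuzzy pairs
$$(L_1,L_2),\quad (L_5,L_6),\quad (L_3\sm U_Q,\,L_4\sm U_P),\quad (A_4,U_P),\quad
(A_3,U_Q),$$
and we glue again.

\case{Subcase 2.4}{no choice of $a_0$ leads to one of the previous subcases.}
Then every set $K_a$ meeting both $P$ and $Q$ has $L_1=L_6=\emptyset$, so no
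cross edge joins it to the rest of $P\cup Q$. Every other set $K_a$ lies in $U_P$
or in $U_Q$. Hence a cross component meeting all three parts has the form
$K\cup\{a:K_a=K\}$, and it is a clique. A cross component meeting exactly two
parts is a homogeneous pair. It is reduced and connected by cross edges, so it is
also a clique. Lemma~\ref{basic}$(i)$ completes the proof.
\end{proof}

We can now color the stripes.

\begin{lemma}\label{stripe}
There is an absolute integer constant $c_0\ge1$ with the following property. Let
$(J,A,B)$ be a stripe from Theorem~\ref{B}, let $k$ be an integer, and let $w$ be
a fractional $k$-coloring of $J$. Then $\chi(J)\le k+c_0$. If $B\ne\emptyset$ and
$w$ has overlap $\theta$, then for each
$t\in\{\lfloor\theta\rfloor,\lceil\theta\rceil\}$ there is a coloring of $J$ with
at most $k+c_0$ colors and overlap exactly $t$.
\end{lemma}

\begin{proof}
We go through the items of Theorem~\ref{B}. Item $(ii)$ is covered by
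Theorem~\ref{A}$(i)$ and the remark after Lemma~\ref{pair}. In item $(v)$, the
graph $J$ is roundable by Lemma~\ref{three} and gluing, so (\ref{color}) applies.
In the other items we reduce some homogeneous pairs, each member of which lies in
$A$, in $B$ or outside both. By Lemma~\ref{pair}, a coloring of the reduced graph
gives a coloring of $J$ with the same overlap.

\case{Case 1}{item $(i)$ holds.}
After reducing the fuzzy pairs, we have a vertex ordering in which $A$, $B$ and
all maximal cliques are intervals. Let $x_v$ be the weight of the sets that
contain $v$ and meet $A$. Then $0\le x\le1$, $x=1$ on $A$, $x(B)=\theta$, and
$$|C|-(k-|A|)\le x(C)\le|A|\qquad\mbox{for every maximal clique }C.$$
Replace the equation $x(B)=\theta$ by
$\lfloor\theta\rfloor\le x(B)\le\lceil\theta\rceil$. The resulting system is
totally unimodular, so $x$ is a convex combination of integral solutions. One of
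them is the indicator of a set $R\supset A$ with $|R\cap B|=t$. Interval graphs
are perfect, so $R$ can be colored with $|A|$ colors and the remaining vertices
with $k-|A|$ other colors. This coloring has overlap $t$.

\case{Case 2}{item $(iii)$ or $(iv)$ holds.}
In item $(iii)$, reduce the fuzzy pairs. This gives a pattern with at most $40$
bags and no fuzzy pair, which is roundable.

In item $(iv)$, adjacent vertices $a\in A$ and $b\in B$ have the same neighbors
in $P$, since $A$ and $B$ are simplicial. So each nontrivial component of the
bipartite graph between $A$ and $B$ is a homogeneous pair. Reduce these pairs.
Afterwards, any two vertices of $A$ have equal or disjoint neighborhoods in $B$,
and the frame $A,P,Q$ is roundable by Lemma~\ref{three}.

In both items, (\ref{color}) gives a coloring with $k+O(1)$ colors and overlap at
least $\theta-O(1)$. If $B=\emptyset$, we are done. Otherwise, if the overlap
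exceeds $t$, it does so by $O(1)$: the weights of the types meeting $A$ sum to
$|A|$, and each of these types has at least its weight minus $O(1)$ classes. We
can lower the overlap by one by giving a new color to a suitable vertex of $A$.

It remains to raise the overlap by one, using $O(1)$ new colors, when it is
smaller than $t$. The common colors define a matching $M$ in the bipartite graph
of nonadjacent pairs between $A$ and $B$. This graph has a fractional matching of
value $\theta$, and hence a matching of size $\lceil\theta\rceil>|M|$. Take a
shortest $M$-augmenting path $a_0b_1a_1\ldots b_ra_rb_{r+1}$. In the reduced
graph, $a_i$ is nonadjacent to $b_{i+1}$, and by minimality it is adjacent to
every $b_j$ with $j\ge i+2$. So $a_0,\dots,a_r$ have distinct neighborhoods in
$B$, and $r<40$ in item $(iii)$. In item $(iv)$ we have $r\le1$, since otherwise
$a_0$ and $a_1$ would have the common neighbor $b_3$. Giving a new color to each
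pair $\{a_i,b_{i+1}\}$ raises the overlap by exactly one.

Only $O(1)$ corrections are needed, so we use $k+O(1)$ colors in total.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Set $k=\lceil\chi_f(G)\rceil$. If $G$ is a fuzzy circular interval graph, then
$\chi(G)=k$. Otherwise $G$ is a composition as in Theorem~\ref{B}. Fix a
fractional $k$-coloring $w$ of $G$, and let $\bar G=L(H)$ be the $w$-closure. By
Lemma~\ref{closure}, $\Delta(H)\le\chi_f(\bar G)\le k$. By
Theorem~\ref{A}$(ii)$, $H$ has a proper edge-coloring from the palette
$\{1,\dots,k+c_0\}$.

Give each spot the color of its edge. Color each one-ended stripe by
Lemma~\ref{stripe}, and permute the palette so that $A$ receives the colors of
the corresponding pendant edges.

For a two-ended stripe, let $C_u$ and $C_v$ be the sets of colors that its edges
show at its two hubs. By Lemma~\ref{closure}, $|C_u|=|A|$, $|C_v|=|B|$, and
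$|C_u\cap C_v|$ is $\lfloor\theta\rfloor$ or $\lceil\theta\rceil$. By
Lemma~\ref{stripe}, the stripe has a coloring from our palette with this overlap.
After a permutation of the palette, $A$ receives $C_u$ and $B$ receives $C_v$.

Any edge of $G$ that is not inside a stripe lies in a hub. The vertices of a hub
have received the colors of distinct edges at the corresponding vertex of $H$. So
the coloring is proper, and $\chi(G)\le k+c_0<\chi_f(G)+c_0+1$.
\end{proof}

\section{Concluding remarks}\label{sec-concl}

{\bf 1.} A maximum weight independent set in a claw-free graph can be found in
polynomial time. Hence $\chi_f$ can be computed in polynomial time by the
ellipsoid method (see~\cite{S03} for both facts). This has the following
consequence.

\begin{corollary}
The chromatic number of a connected claw-free graph with independence number at
least four can be determined to within an absolute additive constant in
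polynomial time.
\end{corollary}

\medskip\noindent
{\bf 2.} Replacing vertices by nonempty cliques preserves the assumptions of
Theorem~\ref{main}. So the theorem holds, with the same constant, for colorings
in which each vertex requires a prescribed positive number of colors.

\medskip\noindent
{\bf 3.} The table shows the behavior of $\chi-\chi_f$ on connected claw-free
graphs.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\alpha$ & $\chi-\chi_f$ & Reason\\
\hline
$2$ & can equal $\chi_f/5$ & joins of five-cycles\\
$3$ & can be at least $\chi_f/9$ & the example in Section 2\\
$\ge4$ & bounded & Theorem~\ref{main}\\
\hline
\end{tabular}
\end{center}

\noindent
We have not determined the best constant in Theorem~\ref{main}, and the one given
by the proof is large. The line graph of the Petersen graph shows that $c\ge1$.
It remains open whether $\chi\le\lceil\chi_f\rceil+1$ holds throughout this
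class. By the proof above, it would suffice to establish Lemma~\ref{stripe} with
$c_0=1$.

\end{document}
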